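\documentclass[a4paper,11pt,reqno]{article}
\usepackage{times,amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}

\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\F{{\mathbb F}}
\newcommand\K{{\mathbb K}}
\newcommand\LL{{\mathcal L}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Conf}{Conf}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Counterexamples to the Holmsen--Kyn\v{c}l--Valculescu\\ and Kano--Suzuki Conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Holmsen, Kyn\v{c}l \& Valculescu (2017) conjectured that if a colored point set in general position in~$\R^d$ can be divided into $n$ parts of equal size with at least $d$ colors each, then this can be done with pairwise disjoint convex hulls.
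We show that this is false for every $n$ that is not a prime power.
If $n+1$ is not a prime power either, then even the special case of rainbow simplices, conjectured by Kano and Suzuki, is false.
We also determine the least number of parts in a counterexample: it is $6$ for the first conjecture and $14$ for the second.
In our construction, color classes act as the gates of a circuit that forces the separating hyperplanes to evaluate an equivariant map without zeros.
\end{abstract}

\section{Introduction}

An \emph{$m$-colored set} is a finite set $X\subset\R^d$ that is divided into $m$ \emph{color classes} $X_1,\dots,X_m$.
It is in \emph{general position} if any $d+1$ or fewer of its points are affinely independent.
When $|X|=kn$, we call a partition of $X$ into $n$ parts \emph{admissible} if each part has $k$ points and meets at least $d$ color classes.
For $k=d$, the parts are thus the vertex sets of rainbow $(d-1)$-simplices.
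We write $[n]=\{1,\dots,n\}$ and $a_+=\max\{a,0\}$.

The subject begins with a consequence of the ham-sandwich theorem.

\begin{theorem}[Akiyama--Alon \cite{AA}]\label{AA}
If $X\subset\R^d$ is in general position and has $d$ color classes of $n$ points each, then $X$ has an admissible partition into $n$ parts with pairwise disjoint convex hulls.
\end{theorem}

The following conjecture \cite[Conjecture~3]{HKV} says that geometry is never an obstacle to such a partition, whatever the number and the sizes of the color classes.

\begin{conjecture}[Holmsen--Kyn\v{c}l--Valculescu]\label{conj}
Let $X$ be an $m$-colored set of $kn$ points in general position in $\R^d$.
If $X$ has an admissible partition into $n$ parts, then it has one whose parts have pairwise disjoint convex hulls.
\end{conjecture}

The case $k=d$ is an earlier conjecture of Kano and Suzuki; see \cite[Conjecture~3]{KK}.

Conjecture~\ref{conj} is true in the plane \cite{Aich,KSU,HKV}.
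Kano and Kyn\v{c}l \cite{KK} proved it for $k=d$ and $m=d+1$.
Blagojevi\'c, Rote, Steinmeyer and Ziegler \cite{BRSZ} proved it for $m=d$, by rounding the convex equipartitions of Sober\'on \cite{Sob} and Karasev \cite{Kar} with a network flow.
For larger numbers of colors, Blagojevi\'c, Pali\'c, Sober\'on and Ziegler \cite{BPSZ} established continuous analogues.
An example of P\'alv\"olgyi, reported in \cite{KK}, shows that the hyperplane cut used by Kano and Kyn\v{c}l need not exist for $d+2$ measures. This rules out one method of proof, but it does not refute either conjecture.

We refute both. Our topological input is a strengthening \cite[Theorem~2.2]{AKS} of the theorem of \"Ozaydin \cite{Oz} that lies behind the counterexamples to the topological Tverberg conjecture.

\begin{theorem}[Avvakumov--Karasev--Skopenkov]\label{AKS}
Let $r>1$ be an integer that is not a prime power, and let $Y$ be a finite complex with a free action of the symmetric group $S_r$.
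Then there is a continuous $S_r$-equivariant map $Y\to(\R^2)^r$ whose image misses the diagonal $\{(x,\dots,x):x\in\R^2\}$.
\end{theorem}

The existence of such a map does not by itself produce a point configuration.
For instance, Tverberg's theorem on convex hulls holds for every number of parts.
Our main result shows that for Conjecture~\ref{conj} the map can be built into a finite point set.

\begin{theorem}\label{main}
Let $n>1$ be an integer that is not a prime power.
\begin{enumerate}
\item[\rm(a)] There is an integer $c\ge0$ such that Conjecture~\ref{conj} fails for $n$ parts in every sufficiently large dimension $d$, with $k=d+c$ and $m=d+6$.
\item[\rm(b)] If $n+1$ is not a prime power either, then in every sufficiently large dimension $d$ it fails for $n$ parts and all $k\ge d$, with $m=d+7$. In particular, the Kano--Suzuki conjecture is false.
\end{enumerate}
\end{theorem}

The first integers covered by (a) and (b) are $6$ and $14$.
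By our second result, neither can be lowered, and the hypothesis on $n+1$ in (b) cannot be dropped.

\begin{theorem}\label{positive}
Conjecture~\ref{conj} holds for $n\le5$. For $k=d$, it holds for $n\le13$, and whenever $n+1$ is a prime.
\end{theorem}

Here is the idea of Theorem~\ref{main} for $k=d$.
A new color class of $n$ points comes with one new dimension, so we may add any number of such classes.
We use them as gates: each confines the separating hyperplanes in its new direction in terms of the old directions.
Classes of $n-1$ points supply the input, and the points saved on them pay for a bounded number of final equations, which Theorem~\ref{AKS} makes unsolvable.
The difficulty is that the gates are multivalued. We show that they still identify the input, a set of $n$ points in a simplex, up to the exchange of one point. This is where $n+1$ enters.

Simulating circuits by fairness constraints is a familiar device in hardness proofs for consensus halving \cite{FFGZ,DFMS}.
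In the proof of Theorem~\ref{positive} we borrow the use of an extra part from Blagojevi\'c, Matschke and Ziegler \cite{BMZ}, and the rounding by flows from \cite{BRSZ}.
Our counterexamples come from a compactness argument, which gives no explicit bound on the dimension, and they do not cover prime powers~$n$.

\section{Preliminaries}\label{prelim}

It is convenient to work with degenerate configurations, in which points may even be repeated.
Two sets are \emph{weakly separated} if some nonconstant affine function is nonnegative on one and nonpositive on the other.
A partition is weakly separated if any two of its parts are.

\begin{lemma}\label{weak}
\begin{enumerate}
\item[\rm(i)] If a finite colored multiset in $\R^d$ has no weakly separated admissible partition into $n$ parts, then no sufficiently small perturbation of it has an admissible partition into $n$ parts with pairwise disjoint convex hulls.
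\item[\rm(ii)] Disjoint, weakly separated subsets of a set in general position have disjoint convex hulls.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise one partition works for a sequence of perturbations that tends to the given multiset.
Separate each pair of parts by an affine function with unit gradient.
The constant terms are bounded, so a subsequence converges to a weak separation.

(ii) The convex hulls can meet only in the separating hyperplane, and the points of the set on this hyperplane are affinely independent.
\end{proof}

Now let $N>n\ge6$, and let $\Delta=\{x\in\R^N: x\ge0,\ \sum_l x(l)=1\}$.
The \emph{deleted product} $D_r$ is the space of ordered $r$-tuples of points of $\Delta$ with pairwise disjoint supports.
It is a finite free $S_r$-complex of dimension $N-r$.
We view $B_r=D_r/S_r$ as a space of $r$-element subsets of $\Delta$, with the Hausdorff metric.

Let $T$ be a compact metric space.
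A closed set $R\subseteq T\times B_n$ has \emph{fibers} $R_t=\{P:(t,P)\in R\}$.
We call $R$ \emph{narrow} if
\[
|P\setminus P'|\le1\qquad\text{for all }t\in T\text{ and }P,P'\in R_t .
\]
Closed subsets of narrow sets are narrow.
A fiber is \emph{full} if it contains all $n$-element subsets of some $(n+1)$-element set $Q$.

\begin{lemma}\label{fibers}
Let $R$ be narrow. If a nonempty fiber is not full, its members have a common point.
A full fiber $R_t$ consists precisely of the $n$-element subsets of a set $Q(t)\in B_{n+1}$.
The set $T^*$ of all $t$ with full fiber is closed, and $Q(t)$ is continuous on $T^*$.
\end{lemma}

\begin{proof}
Let $P\ne P'$ be members of $R_t$. If a member misses a point $x\in P\cap P'$, then it contains both $P\setminus\{x\}$ and $P'\setminus\{x\}$, so it equals $(P\cup P')\setminus\{x\}$.
Thus, if there is no common point, all $n$-element subsets of $P\cup P'$ are members.
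In a full fiber, each member misses some $x\in Q$, and by the same observation it equals $Q\setminus\{x\}$.
Any two points of $Q$ lie in a common member, so $Q\in B_{n+1}$.
Finally, the pairs $(t,Q(t))$ form a closed subset of the compact space $T\times B_{n+1}$, which gives the last assertion.
\end{proof}

For a continuous map $F$ from $T\times\Delta$ to a Euclidean space, consider the closed set
\[
R[F]=\{(t,P)\in R: F(t,\cdot)\text{ is constant on }P\}.
\]
It is essential that the numbers $3$ and $5$ below do not depend on $N$.

\begin{proposition}\label{nonconstant}
Suppose that $n$ is not a prime power and $R$ is narrow.
\begin{enumerate}
\item[\rm(i)] If $R$ has no full fiber, then $R[F]=\emptyset$ for some continuous $F\colon T\times\Delta\to\R^3$.
\item[\rm(ii)] If $n+1$ is not a prime power, then $R[F]=\emptyset$ for some continuous $F\colon T\times\Delta\to\R^5$.
\end{enumerate}
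\end{proposition}

\begin{proof}
If $r$ is not a prime power, let $g\colon D_r\to(\R^2)^r$ be the map from Theorem~\ref{AKS}.
By equivariance, the formula $G_r(\{p_1,\dots,p_r\},p_i)=g_i(p_1,\dots,p_r)$ defines a continuous map on the closed set $\{(P,x):x\in P\}$.
Tietze's theorem extends it to a map $G_r\colon B_r\times\Delta\to\R^2$.
For every $P\in B_r$, the function $G_r(P,\cdot)$ is nonconstant on $P$.

(i) We may assume $R\ne\emptyset$.
Scale $G_n$ so that the image of $P$ under $G_n(P,\cdot)$ always has diameter at least~$3$.
Choose $\eps>0$ such that $\|G_n(P,x)-G_n(P',x)\|\le1$ for all $x$ whenever $\dist(P,P')<\eps$.

One coordinate suffices to make the fibers small. For $K\ge1$, define the continuous function
\[
\psi_K(t,x)=\max_{(t',P')\in R}\bigl(\dist(x,P')-K\dist(t,t')\bigr).
\]
If $R_t\neq\emptyset$, then by compactness $\psi_K(t,x)$ decreases to $\max_{P'\in R_t}\dist(x,P')$ as $K\to\infty$.
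The members of each nonempty fiber have a common point, so the continuous functions $(t,P)\mapsto\min_{x\in P}\psi_K(t,x)$ decrease to $0$ on $R$.
By Dini's theorem, we can fix $K$ such that this minimum is less than $\eps$ throughout~$R$.
Put $R'=R[\psi_K]$.
If $P,P'\in R'_t$, then $\dist(x,P')\le\psi_K(t,x)<\eps$ for every $x\in P$.
By symmetry, $\dist(P,P')<\eps$.

Hence, for each $t\in T$, the fiber $R'_t$ lies in an open $\eps$-ball of $B_n$.
Since $R'$ is compact, so do all nearby fibers, with the same ball.
We obtain a finite partition of unity $(\lambda_a)$ on $T$ and sets $P_a\in B_n$ such that $\dist(P,P_a)<\eps$ whenever $(t,P)\in R'$ and $\lambda_a(t)>0$.
Let $G(t,x)=\sum_a\lambda_a(t)G_n(P_a,x)$.
For $(t,P)\in R'$, the function $G(t,\cdot)$ differs from $G_n(P,\cdot)$ by at most $1$, so it is nonconstant on $P$.
Take $F=(\psi_K,G)$.

(ii) Define $H(t,x)=G_{n+1}(Q(t),x)$ on $T^*\times\Delta$ and extend it continuously to $T\times\Delta$.
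A function that is constant on each $n$-element subset of $Q(t)$ is constant on $Q(t)$.
Hence $R[H]$ has no full fiber. Apply (i) to $R[H]$ and append the two coordinates of $H$.
\end{proof}

There is a second way to remove full fibers, which will correspond to one large color class.
Let $Z=(Z_1,\dots,Z_{\kappa n})\colon T\times\Delta\to\R^{\kappa n}$ be continuous.
We write $R\langle Z\rangle$ for the set of all $(t,P)\in R$ with the following property: the indices $b\in[\kappa n]$ can be assigned to the points of $P$, exactly $\kappa$ to each point, so that each $b$ goes to a point where $Z_b(t,\cdot)$ attains its maximum over $P$.
This set is closed.

\begin{proposition}\label{large}
Let $N=6n$ and let $R$ be narrow. Then there are an integer $\kappa\ge1$ and a continuous map $Z\colon T\times\Delta\to\R^{\kappa n}$ such that $R\langle Z\rangle$ has no full fiber.
\end{proposition}

\begin{proof}
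The real arrays $(u_{ij})$, indexed by $i\ne j$ in $[n+1]$, with $\sum_{i\ne j}u_{ij}=0$ for every $j$, form a representation of $S_{n+1}$ of dimension $n^2-1$.
Since $\dim D_{n+1}=5n-1\le n^2-2$, an equivariant map from $D_{n+1}$ to its unit sphere can be built cell by cell.
It attaches to each $Q\in B_{n+1}$ an array $(u_{xy})$ indexed by the ordered pairs of distinct points of $Q$.
Put
\[
\pi_Q(x,y)=\frac{1+u_{xy}}{n(n+1)},\qquad
\gamma_Q(x,y)=\pi_Q(x,y)+\sum_{z\ne y}\pi_Q(y,z).
\]
Then $\pi_Q$ is a probability distribution. If we think of a pair as a first and a second choice, $\gamma_Q(x,y)$ is the probability that $y$ is chosen when $x$ is unavailable.
Thus $\sum_{y\ne x}\gamma_Q(x,y)=1$ for every $x$.
As $u\ne0$, there is a $y$ for which $\gamma_Q(x,y)$ depends on $x$. So these numbers are not all equal to $1/n$.
By compactness, there is a $\delta>0$ such that
\begin{equation}\label{bias}
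\max_{x\ne y}\gamma_Q(x,y)\ge\tfrac1n+\delta\qquad\text{for all }Q\in B_{n+1}.
\end{equation}

Next we imitate $\pi_Q$ by finitely many continuous functions.
Choose a finite partition of unity $(\lambda_a)$ on $B_{n+1}$ such that, on a neighborhood of the support of $\lambda_a$, the points of $Q$ have a continuous numbering $x_{a,1},\dots,x_{a,n+1}$.
Order the triples $\sigma=(a,i,j)$ with $i\ne j$, and let $M$ be their number.
Cut $[0,1]$, in this order, into open intervals $J_\sigma(Q)$ of lengths $\lambda_a(Q)\pi_Q(x_{a,i},x_{a,j})$; the interval is empty if $\lambda_a(Q)=0$.
Let $\chi_\sigma(Q,\cdot)$ be $2$ at $x_{a,i}$, $1$ at $x_{a,j}$, and $0$ at the other points of $Q$.
For each $s\in[0,1]$, the function
\[
\zeta_s(Q,x)=\sum_\sigma\dist\bigl(s,\R\setminus J_\sigma(Q)\bigr)\,\chi_\sigma(Q,x)
\]
is continuous on $\{(Q,x):x\in Q\}$.
Put $Z_b(t,x)=\zeta_{b/(\kappa n)}(Q(t),x)$ for $t\in T^*$ and $x\in Q(t)$, and extend $Z_b$ continuously to $T\times\Delta$.

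Let $t\in T^*$, and let $(x,y)$ attain the maximum in \eqref{bias} for $Q=Q(t)$.
If $b/(\kappa n)$ lies in an interval whose pair is $(x,y)$ or has the form $(y,z)$, then $y$ is the only maximizer of $Z_b(t,\cdot)$ on $Q\setminus\{x\}$.
There are at least $\kappa n(\frac1n+\delta)-M$ such indices $b$.
For $\kappa>M/(n\delta)$ this exceeds $\kappa$, and so $(t,Q\setminus\{x\})\notin R\langle Z\rangle$.
\end{proof}

The conclusions of Propositions~\ref{nonconstant} and~\ref{large} survive sufficiently small uniform perturbations of $F$ and~$Z$.
Indeed, if $F^{(s)}\to F$ uniformly, then every accumulation point of a sequence of points of the sets $R[F^{(s)}]$ lies in $R[F]$.
Likewise, if $Z^{(s)}\to Z$, then full fibers of the sets $R\langle Z^{(s)}\rangle$ accumulate at a full fiber of $R\langle Z\rangle$.

Two known results of Borsuk--Ulam type will be needed for Theorem~\ref{positive} only.
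Here $\Conf(\R^{d+1},p)$ is the space of ordered $p$-tuples of distinct points of $\R^{d+1}$, on which $\Z/p$ acts by cyclic shifts.

\begin{proposition}\label{BU}
Let $p$ be a prime.
\begin{enumerate}
\item[\rm(i)] {\rm(\"Ozaydin \cite{Oz}, Volovikov \cite{Vol})} Let $G=(\Z/p)^a$ act without fixed points on an $s$-connected finite complex $Y$, and let $V$ be a real representation with $V^G=0$ and $\dim V\le s+1$. Then every continuous equivariant map $Y\to V$ has a zero.
\item[\rm(ii)] {\rm(F.~Cohen; see Blagojevi\'c--L\"uck--Ziegler \cite{BLZ})} For odd $p$ and $G=\Z/p$, the natural map $H^j(G;\F_p)\to H^j(\Conf(\R^{d+1},p)/G;\F_p)$ is injective for $j\le d(p-1)$.
\end{enumerate}
\end{proposition}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{main}]
Note that $n\ge6$. Let $N=6n$ for part (a) and $N=7n$ for part (b).
We first study an infinite configuration that contains all possible gates, and extract a finite one in the last step.

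\smallskip\noindent
(1) \emph{An infinite colored configuration.}\\
Let $U_0=\R^N$, with basis $e_1,\dots,e_N$.
Obtain $U_{s+1}$ from $U_s$ by adjoining a new basis vector $[v_1,\dots,v_n]$ for every tuple in $(U_s)^n$ that does not have one yet. Put $U=\bigcup_sU_s$.
A subspace $E\supseteq U_0$ of $U$ is \emph{complete} if it is spanned by basis vectors and contains $v_1,\dots,v_n$ whenever it contains $[v_1,\dots,v_n]$.
Every finite subset of $U$ lies in a finite-dimensional complete subspace.
Such a subspace can always be enlarged by exactly one dimension, using a further tuple from $(U_0)^n$.

The \emph{classes of} a complete subspace $E$ are the following multisets:
\begin{itemize}
\item for each $l\in[N]$, the \emph{input class} of $n-1$ copies of $-e_l$;
\item the \emph{sum class} of $n$ copies of $e_1+\dots+e_N$;
\item for each basis vector $w=[v_1,\dots,v_n]$ in $E$, the \emph{gate} $\{v_1-w,\dots,v_n-w\}$.
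\end{itemize}
Consider a family $h=(h_{ij})_{i,j\in[n]}$ of linear functionals on $E$ with $h_{ji}=-h_{ij}$.
An index $i\in[n]$ \emph{accepts} a vector $x$ if $h_{ij}(x)\ge0$ for all $j$.
We call $h$ \emph{feasible} if the members of each class of $E$ can be assigned to distinct indices that accept them.
If a gate $\{v_1-w,\dots,v_n-w\}$ gives $v_a-w$ to $i$ and $v_b-w$ to $j$, then
\begin{equation}\label{gate}
h_{ij}(v_b)\le h_{ij}(w)\le h_{ij}(v_a).
\end{equation}

Let $\Omega(E)$ be the set of feasible families with $\sum_l|h_{ij}(e_l)|=2$ for all $i\ne j$.
By \eqref{gate} and induction on $s$, each basis vector $w$ has a bound $c_w$, independent of $E$, such that $|h_{ij}(w)|\le c_w$ on $\Omega(E)$ whenever $w\in E$.
By Tychonoff's theorem, the normalized families on $U$ that obey these bounds form a compact space $\Pi$ under pointwise convergence.
Each class imposes a closed condition on $\Pi$. Therefore $\Omega=\Omega(U)$ is compact.

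\smallskip\noindent
(2) \emph{From hyperplanes to the deleted product.}\\
Let $h\in\Omega$, and fix assignments for the input classes.
Let $A_i$ be the set of all $l$ such that $i$ receives no copy of $-e_l$. These sets partition $[N]$.
For $i\ne j$, the value $h_{ij}(e_l)$ is nonnegative for $l\in A_i$, nonpositive for $l\in A_j$, and zero otherwise.
The sum class gives $\sum_lh_{ij}(e_l)=0$, so
\begin{equation}\label{mass}
\sum_{l\in A_i}h_{ij}(e_l)=1\qquad\text{and}\qquad\sum_{l\in A_j}h_{ij}(e_l)=-1.
\end{equation}

We claim that
\begin{equation}\label{cocycle}
h_{ij}+h_{jq}+h_{qi}=0\qquad\text{for all }i,j,q\in[n].
\end{equation}
We may assume that $i,j,q$ are distinct.
For $v\in U$, consider the gate of $w=[v,2v,\dots,nv]$, and let $a(i)v-w$ be the member assigned to $i$, where $a$ is a permutation.
By \eqref{gate}, $h_{ij}(v)>0$ implies $a(i)>a(j)$.
Hence the image of $(h_{ij},h_{jq},h_{qi})\colon U\to\R^3$ misses the open positive orthant.
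Separating the two, we find $\alpha,\beta,\gamma\ge0$, not all zero, with $\alpha h_{ij}+\beta h_{jq}+\gamma h_{qi}=0$.
Evaluation at $\sum_{l\in A_i}e_l$ and at $\sum_{l\in A_j}e_l$ gives $\alpha=\gamma$ and $\alpha=\beta$, by \eqref{mass}. This proves \eqref{cocycle}.

It follows that $p_i(l)=(h_{ij}(e_l))_+$ does not depend on $j\ne i$.
We obtain a continuous map $\Omega\to D_n$, $h\mapsto(p_1,\dots,p_n)$, with
\begin{equation}\label{input}
h_{ij}(e_l)=p_i(l)-p_j(l).
\end{equation}
Write $P(h)=\{p_1,\dots,p_n\}\in B_n$.

\smallskip\noindent
(3) \emph{Gates compute thresholds.}\\
We regard a continuous function $f\colon\Omega\times[n]\to\R$ as a vector $(f_1,\dots,f_n)$ that depends on $h$, and we list its entries in increasing order as $f_{(1)}\le\dots\le f_{(n)}$.
A vector $v\in U$ \emph{represents} $f$ if
\[
h_{ij}(v)=f_i(h)-f_j(h)\qquad\text{for all }h\in\Omega\text{ and }i,j\in[n].
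\]
The representable functions form a vector space. It contains every continuous function of $h$ alone, since such a function is represented by $0$.

\smallskip
\emph{Claim. If $f$ is representable and $1\le r<n$, then there is a continuous function $\theta\colon\Omega\to\R$ with $f_{(r)}\le\theta\le f_{(r+1)}$ such that $(f-\theta)_+$ is representable.}

\smallskip
Let $v$ represent $f$, and let $w=[0,\dots,0,v,\dots,v]$, with $r$ zeros.
By \eqref{cocycle}, $w$ represents the function $y_i=\max_jh_{ij}(w)$, whose smallest entry is always $0$.
Put $\theta=\max_i(f_i-y_i)$.
The gate of $w$ assigns $-w$ to $r$ indices and $v-w$ to the others.
An index $i$ of the first kind minimizes $y_i$, so $y_i=0$ and $f_i\le\theta$.
An index $i$ of the second kind maximizes $f_i-y_i$, so $f_i-\theta=y_i\ge0$.
Hence $y=(f-\theta)_+$ and $f_{(r)}\le\theta\le f_{(r+1)}$, as claimed.

\smallskip\noindent
(4) \emph{A vector lattice.}\\
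We have no control over the position of $\theta$ in its interval. To compute exactly, we use functions for which the interval is a point.
A \emph{spike} is a nonnegative representable function with at most one nonzero entry at each $h$.
Let $\LL$ be the linear span of the spikes.
By \eqref{input}, the functions $p(l)=(p_1(l),\dots,p_n(l))$ are spikes. Their sum is the constant $1$.

Let $s$ be a spike, and let $y\ge0$ be representable, with at least three zero entries at each $h$.
Then $y-s$ has at most one negative entry and at least three nonpositive entries, so its second and third smallest entries vanish.
The claim with $r=2$ gives $\theta=0$. Therefore
\begin{equation}\label{exact}
(y-s)_+\text{ is representable, and }\ y-(y-s)_+=\min\{y,s\}\text{ is a spike.}
\end{equation}
This has two consequences.

First, \emph{every such $y$ lies in $\LL$}.
Choose a constant $K\ge\max y$, and put $y^{0}=y$ and $y^{l}=(y^{l-1}-Kp(l))_+$ for $l\in[N]$.
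Zero entries remain zero, so \eqref{exact} applies at each stage and $y^{l-1}-y^{l}$ is a spike.
Moreover, $y^{N}=(y-K)_+=0$.

Second, \emph{$f\in\LL$ implies $f_+\in\LL$}.
Write $f=\sum_as_a-\sum_bs'_b$ with spikes $s_a,s'_b$.
Go once through all pairs $(a,b)$, and replace the current $s_a,s'_b$ by $(s_a-s'_b)_+$ and $(s'_b-s_a)_+$.
These are spikes by \eqref{exact}, and $f$ does not change.
No function ever increases, so at the end $\min\{s_a,s'_b\}=0$ for all $a,b$. Then $f_+=\sum_as_a$.

Thus $\LL$ is a vector lattice of representable functions that contains the constants.

\smallskip\noindent
(5) \emph{Information shared by all parts.}\\
Let $f\in\LL$, and let $\theta$ be given by the claim with $r=3$.
The functions $(f-\theta)_+$ and $(\theta-f)_+=(f-\theta)_+-f+\theta$ are representable and nonnegative.
They have at least $3$ and at least $n-3\ge3$ zero entries, respectively.
So both lie in $\LL$, and
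\begin{equation}\label{broadcast}
\theta=f-(f-\theta)_++(\theta-f)_+\in\LL,\qquad f_{(3)}\le\theta\le f_{(4)}.
\end{equation}
The gain is that $\theta$, which is the same for all indices, can now be used in lattice operations.

By the lattice version of the Stone--Weierstrass theorem, the vector lattice generated by the coordinate functions of $\Delta$ contains a sequence $\varphi_1,\varphi_2,\dots$ that is dense in $C(\Delta)$.
Each function $(\varphi_a(p_1),\dots,\varphi_a(p_n))$ lies in $\LL$. Let $\theta_a$ be its threshold from \eqref{broadcast}.
Define
\[
\tau=(\theta_1,\theta_2,\dots)\colon\Omega\to\R^{\mathbb N},\qquad
T=\tau(\Omega),\qquad
R=\{(\tau(h),P(h)):h\in\Omega\}.
\]
Then $T$ is compact and metrizable, and $R$ is closed in $T\times B_n$.

\emph{The set $R$ is narrow.}
Indeed, suppose that $P=P(h)$ and $P'=P(h')$ satisfy $|P\setminus P'|\ge2$.
Choose four points of $P$, at least two of them outside $P'$.
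Some $\varphi_a$ is negative at these four points and positive on the rest of $P\cup P'$.
It has four negative values on $P$ and at most two nonpositive values on $P'$.
By \eqref{broadcast}, $\theta_a(h)<0<\theta_a(h')$, and so $\tau(h)\ne\tau(h')$.

Call $F\in C(T\times\Delta)$ \emph{computable} if the function $(h,i)\mapsto F(\tau(h),p_i(h))$ lies in $\LL$.
In this case there is a vector $v\in U$, a \emph{vector for $F$}, with
\begin{equation}\label{computable}
h_{ij}(v)=F(\tau(h),p_i(h))-F(\tau(h),p_j(h))\qquad\text{for all }h\in\Omega\text{ and }i,j\in[n].
\end{equation}
The computable functions form a vector lattice that contains the constants and all coordinates of $T\times\Delta$.
By Stone--Weierstrass again, \emph{they are dense in $C(T\times\Delta)$}.

\smallskip\noindent
(6) \emph{Conditions that cannot be met.}\\
Since small perturbations do no harm in Propositions~\ref{nonconstant} and~\ref{large}, we may take the maps there to have computable coordinates.

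For part (b), choose such a map $F$ by Proposition~\ref{nonconstant}(ii), and let $w_1,\dots,w_5$ be vectors for its coordinates.
As $R[F]=\emptyset$, equation \eqref{computable} shows that no $h\in\Omega$ satisfies the following condition.
\begin{itemize}
\item[(W)] We have $h_{ij}(w_a)=0$ for all $i,j,a$.
\end{itemize}
For part (a), first choose $Z$ by Proposition~\ref{large}, with vectors $z_1,\dots,z_{\kappa n}$.
Then apply Proposition~\ref{nonconstant}(i) to $R\langle Z\rangle$ to get $F$, with vectors $w_1,w_2,w_3$.
Consider the additional condition:
\begin{itemize}
\item[(Z)] The vectors $z_b$ can be assigned to indices that accept them, $\kappa$ to each index.
\end{itemize}
By \eqref{computable}, it says that $(\tau(h),P(h))\in R\langle Z\rangle$. Hence no $h\in\Omega$ satisfies both (W) and (Z).

\smallskip\noindent
(7) \emph{A finite point set.}\\
The conditions of step (6) define a closed subset of $\Pi$ that misses $\Omega$.
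By compactness, finitely many classes already exclude all families in this subset.
Let $E$ be a finite-dimensional complete subspace that has these among its classes and contains the vectors chosen in step (6).
Then no $h\in\Omega(E)$ satisfies the conditions of step (6), for we could extend it to an element of $\Pi$ by setting it to zero on all other basis vectors.
By enlarging $E$, we may give $d=\dim E$ any sufficiently large value.

Identify $E$ with $\R^d$ and give each of its classes a color of its own.
There are $d-N$ gates. So far we have $d+1$ colors and
\[
N(n-1)+n+(d-N)n=(d+1)n-N
\]
points. For each $w_a$, add a color class of $n$ copies of $w_a$. Finally:
\begin{itemize}
\item in part (a), add a class of $n$ copies of $0$ and the \emph{last class} $\{z_1,\dots,z_{\kappa n}\}$, and put $k=d-1+\kappa$;
\item in part (b), let $k\ge d$ be arbitrary, and add a \emph{last class} of $(k-d+1)n$ copies of $0$.
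\end{itemize}
The resulting multiset $X$ has $d+6$ or $d+7$ colors, respectively.
In both cases the last class has $(k-d+1)n$ points. By the choice of $N$, the other classes have $(d-1)n$ points in total, and each has at most~$n$.

To obtain an admissible partition, list the points of the other classes color by color, deal them out cyclically to $n$ parts, and divide the last class evenly.
Conversely, in any admissible partition each part needs at least $d-1$ colors besides the last one.
Hence it has exactly $d-1$ points outside the last class, all of different colors, and $k-d+1$ points of the last class.

Suppose that an admissible partition $Y_1,\dots,Y_n$ is weakly separated.
For $i\ne j$, choose nonconstant affine functions $h_{ij}=-h_{ji}$ with $h_{ij}\ge0$ on $Y_i$, and put $h_{ii}=0$.
Every part contains a copy of~$0$, so the $h_{ij}$ are linear.
The partition itself shows that $h$ is feasible.
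If $h_{ij}$ vanished on $U_0$ for some $i\neq j$, then it would vanish on $E$, by \eqref{gate} and induction.
So after positive rescaling of the $h_{ij}$ we have $h\in\Omega(E)$.
Every part contains a copy of each $w_a$, which gives (W). In part (a), the distribution of the last class gives (Z).
This contradicts the choice of $E$.

By Lemma~\ref{weak}(i), every sufficiently small perturbation of $X$ into general position is a counterexample to Conjecture~\ref{conj}.
\end{proof}

\section{Proof of the positive cases}

\begin{proof}[Proof of Theorem~\ref{positive}]
Let $X$ satisfy the hypothesis of Conjecture~\ref{conj}, with nonempty color classes of sizes $n_i=|X_i|$. We may assume $n\ge2$.
For a tuple $\ell=(\ell_j)$ of affine functions on $\R^d$, let $S_x(\ell)$ be the set of indices $j$ for which $\ell_j(x)$ is largest.
A partition $(Y_j)$ of $X$ \emph{follows} $\ell$ if $j\in S_x(\ell)$ for all $x\in Y_j$.
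In this case, nonempty parts $Y_i,Y_j$ with $\ell_i\ne\ell_j$ are weakly separated by $\ell_i-\ell_j$.

\smallskip\noindent
(1) \emph{An extra part.}\\
Suppose that $k=d$ and that $p=n+1$ is a prime. Then $p$ is odd, and $n_i\le n$ for all $i$.
Identify $C=\Conf(\R^{d+1},p)$ with the space of $p$-tuples of distinct affine functions.
The sets
\[
O_\ell=\{\ell'\in C:S_x(\ell')\subseteq S_x(\ell)\text{ for all }x\in X\}
\]
form a $\Z/p$-invariant open cover of $C$.
As the action is free, we may compute equivariant cohomology from equivariant cochains on the singular simplices that lie in some $O_\ell$.

Let $\K$ be the field of rational functions over $\F_p$ in variables $g_{it}$, for $i\in[m]$ and $t\in[d]$.
For $x\in X_i$, put $g_x=(g_{i1},\dots,g_{id})\in\K^d$.
Let $\epsilon_1,\dots,\epsilon_p$ be the standard basis of $\K^p$, and let $W\subset\K^p$ be the $n$-dimensional subspace with coordinate sum zero.
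For each $x$, choose an equivariant selection $s_x(\ell)\in S_x(\ell)$; it need not be continuous.
Define a $W$-valued $1$-cocycle on paths $\gamma$ by
\[
\eta_x(\gamma)=\epsilon_{s_x(\gamma(1))}-\epsilon_{s_x(\gamma(0))}.
\]
Since $\eta_x-\eta_y$ is the coboundary of $\epsilon_{s_x}-\epsilon_{s_y}$, all these cocycles have the same class $\eta$.

We multiply classes by the cup product, using the exterior product on coefficients.
The class $\eta^n$ has coefficients in $\Lambda^nW\cong\K$.
Its cocycle takes, on a simplex with selected indices $j_0,\dots,j_n$, the sign of $(j_0,\dots,j_n)$ if this is a permutation of $[p]$, and $0$ otherwise.
This counts, with sign, how often the affine simplex with these vertices covers the barycenter of the standard simplex in $\R^p$.
So $\eta^n$ is the pullback of the mod~$p$ Euler class of the reduced regular representation of $\Z/p$.
That representation is a sum of $n/2$ nontrivial complex lines, so its Euler class is not nilpotent.
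By Proposition~\ref{BU}(ii), $(\eta^n)^d\ne0$, where this power is taken with coefficients in $\K$.

Now use coefficients in $\Lambda^*(\K^d\otimes W)$, and let $\xi_t$ be the tensor product of the $t$-th unit vector with $\eta$.
The classes $\xi_1,\dots,\xi_d$ commute, since both their cohomological and their exterior degree are odd. Also $\xi_t^{n+1}=0$. Therefore
\[
\prod_{x\in X}(g_x\otimes\eta)=\prod_{i=1}^m\Bigl(\sum_{t=1}^dg_{it}\xi_t\Bigr)^{n_i}=c\,\xi_1^n\cdots\xi_d^n,
\qquad
c=\sum_{(a_{it})}\prod_i\binom{n_i}{a_{i1},\dots,a_{id}}\prod_tg_{it}^{a_{it}}.
\]
The sum runs over the nonnegative integer matrices with row sums $n_i$ and column sums $n$.
Such matrices exist, and the multinomial coefficients are nonzero because $n_i<p$.
Thus $c\ne0$. Moreover, $\xi_1^n\cdots\xi_d^n$ corresponds to $(\eta^n)^d$ under $\Lambda^{dn}(\K^d\otimes W)\cong(\Lambda^nW)^{\otimes d}$.
So the product of the cocycles $g_x\otimes\eta_x$ is nonzero on a simplex in some $O_\ell$.

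This yields indices $j_x,j'_x\in S_x(\ell)$ such that the vectors $g_x\otimes(\epsilon_{j_x}-\epsilon_{j'_x})$ form a basis of $\K^d\otimes W$.
Apply the isomorphism $W\to\K^n$ that deletes the last coordinate, and expand the determinant multilinearly.
We find $j(x)\in\{j_x,j_x'\}\cap[n]$ such that the vectors $g_x\otimes\epsilon_{j(x)}$ form a basis of $\K^d\otimes\K^n$.
For each $j\in[n]$, the vectors $g_x$ with $j(x)=j$ then form a basis of $\K^d$, so they come from $d$ points of different colors.
This is an admissible partition that follows $\ell$.
Its convex hulls are pairwise disjoint by Lemma~\ref{weak}(ii).

\smallskip\noindent
(2) \emph{Reduction to a splitting statement.}\\
In the remaining steps we prove, for arbitrary $k$:

\smallskip
\emph{If $n$ is a prime power, then $X$ has an admissible partition whose parts can be arranged in two or more groups such that the unions of the groups have pairwise disjoint convex hulls.}

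\smallskip\noindent
Each such union satisfies the hypothesis of the conjecture with the same $k$ and $d$ and fewer parts.
Hence, for fixed $k$ and $d$, the least $n$ in a counterexample is not a prime power.
This proves the conjecture for $n\le5$.
For $k=d$, step (1) also excludes $6$, $10$ and $12$, which proves it for $n\le13$.

The hypothesis gives $k\ge d$ and $r:=\sum_i\min\{n_i,n\}-dn\ge0$.
Merge pairs of color classes as long as $r$ remains nonnegative; a partition that is admissible after merging was so before.
If we arrive at $m=d$, every class has at least $n$ points, and the case $m=d$ of the conjecture \cite{BRSZ} proves the statement.
So assume $m>d$.
Merging $X_i$ with another class lowers $r$ by at most $\min\{n_i,n\}$. Hence
\begin{equation}\label{slack}
r<\min\{n_i,n\}\qquad\text{for all }i.
\end{equation}

\smallskip\noindent
(3) \emph{Weights.}\\
A \emph{fractional partition} is a nonnegative array $(\phi_{xj})_{x\in X,j\in[n]}$ with $\sum_j\phi_{xj}=1$ for all $x$.
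We construct weight functions $\nu_i\colon X\to\R_{\ge0}$ with integer total weights $n'_i\in[n]$, where $\sum_in'_i=dn$, that have the following property.
For every fractional partition, the numbers $a_{ij}=\sum_{x\in X_i}\phi_{xj}$ and $b_{ij}=\sum_{x}\nu_i(x)\phi_{xj}$ satisfy
\begin{equation}\label{implication}
\Bigl(b_{ij}\le1,\ \ \sum_ib_{ij}=d\ \text{ for all }i,j\Bigr)
\ \Longrightarrow\
\Bigl(b_{ij}\le a_{ij},\ \ \sum_ia_{ij}=k\ \text{ for all }i,j\Bigr).
\end{equation}
For $k=d$, take the indicator functions $\nu_i=\mathbf 1_{X_i}$.

Let $k>d$. Call a color \emph{large} if $n_i\ge n$ and \emph{small} otherwise, and let $q$ be the number of large colors.
The small classes have $(d-q)n+r$ points in total. Since $r<n$, we have $q\le d$, and there are $m-q>d-q$ small colors.
Starting from the sizes of the small classes, lower a currently largest number by one, and do this $r$ times.
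We obtain numbers $n_i'=n_i-\rho_i$, which are positive by \eqref{slack}.
If $\rho_i>0$, then $n'_i\ge n'_c-1$ for every small color $c$.
For a set $I$ of $d-q$ small colors, choose a small color $c\notin I$.
By \eqref{slack}, $\sum_{i\in I}\rho_i\le r-\rho_c\le n'_c-1$, and therefore
\begin{equation}\label{surplus}
\sum_{i\in I}\frac{\rho_i}{n'_i}\le1 .
\end{equation}
For small $i$, put $\nu_i=(n'_i/n_i)\mathbf 1_{X_i}$.
The remainder $\sigma=\sum_{i\text{ small}}(\mathbf 1_{X_i}-\nu_i)$ has total weight~$r$.
Let $L=\sum_{i\text{ large}}(n_i-n)=(k-d)n-r$, so that $L\ge n-r>0$.
For large $i$, put
\[
\lambda_i=\frac{n_i-n}{L},\qquad
\nu_i=\frac{n}{n_i+\lambda_ir}\,(\mathbf 1_{X_i}+\lambda_i\sigma),\qquad n'_i=n.
\]

Assume the left side of \eqref{implication}.
For large $i$ we have $b_{ij}=1$, because $\sum_jb_{ij}=n$.
For fixed $j$, the numbers $b_{ij}$ with $i$ small lie in $[0,1]$ and add up to $d-q$.
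They form a convex combination of indicator vectors of sets $I$ as above, so \eqref{surplus} gives
\[
\sigma_j:=\sum_x\sigma(x)\phi_{xj}=\sum_{i\text{ small}}\frac{\rho_i}{n'_i}\,b_{ij}\le1.
\]
For small $i$, clearly $b_{ij}\le a_{ij}$. For large $i$,
\[
a_{ij}=\frac{n_i+\lambda_ir}{n}-\lambda_i\sigma_j\ge\frac{n_i-\lambda_i(n-r)}{n}\ge1=b_{ij}.
\]
Finally, $\sum_ia_{ij}=(d-q+\sigma_j)+\frac{qn+L+r}{n}-\sigma_j=k$. This proves \eqref{implication}.

\smallskip\noindent
(4) \emph{A fractional partition.}\\
Let $S$ be the unit sphere in the space of $n$-tuples of affine functions with sum zero; this space has dimension $(d+1)(n-1)$.
Fix $\eps>0$. For $\ell\in S$, let $\phi(\ell)$ be the fractional partition in which $\phi_{xj}$ is proportional to $(\ell_j(x)-\max_s\ell_s(x)+\eps)_+$.
With the resulting numbers $b_{ij}$, define vectors in $\R^n$ by
\[
u_0(\ell)=\Bigl(\sum_ib_{ij}\Bigr)_{j\in[n]},\qquad
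u_i(\ell)=\bigl((b_{ij}-1)_+\bigr)_{j\in[n]}\quad\text{for }i\in[m].
\]
Since $\sum_jb_{ij}=n'_i$, the vector $u_i$ has at most $n'_i-1$ nonzero entries.

Let $M=(m-d)n$, and partition $[M]$ into sets $M_i$ of sizes $n-n'_i$. Put $M_0=\emptyset$.
Let $Y$ be the join of $S$ and $M$ copies of $[n]$, and let $V=(\R^n/\R\mathbf 1)^{m+1}$.
Define $Y\to V$ by
\[
t_0\ell+t_1j_1+\dots+t_Mj_M\ \longmapsto\ \Bigl(t_0u_i(\ell)+\sum_{a\in M_i}t_a\epsilon_{j_a}\Bigr)_{i=0}^m,
\]
where $\epsilon_j$ now denotes the $j$-th unit vector of $\R^n$.
This map is continuous, and it is equivariant for the elementary abelian group of order $n$ acting regularly on $[n]$.
The group fixes no point of $Y$ and no nonzero vector of $V$.
The space $Y$ is $s$-connected for $s=(d+1)(n-1)+M-2$, and $\dim V=s+2-(m-d)\le s+1$.
By Proposition~\ref{BU}(i), the map has a zero.

At this zero, each of the $m+1$ vectors has equal entries.
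For $i\ge1$, the $i$-th vector is a sum of nonnegative terms and has at most $n-1$ nonzero entries, so all its terms vanish.
Thus $t_1=\dots=t_M=0$ and $t_0=1$, the vectors $u_1(\ell),\dots,u_m(\ell)$ are zero, and all entries of $u_0(\ell)$ equal~$d$.
Hence $\phi(\ell)$ satisfies both sides of \eqref{implication}.

\smallskip\noindent
(5) \emph{Rounding.}\\
As in \cite{BRSZ}, we read the fractional partition as a flow.
Each $x\in X_i$ is a source of one unit, with an arc to a vertex $(i,j)$ whenever $\phi_{xj}>0$.
Each $j\in[n]$ has two sinks, with demands $d$ and $k-d$.
The vertex $(i,j)$ has an arc of capacity $1$ to the first of them and an arc of unlimited capacity to the second.
The values $\phi_{xj}$, $b_{ij}$ and $a_{ij}-b_{ij}$ on these three kinds of arcs form a feasible flow.
All supplies, demands and finite capacities are integers, so there is a feasible integer flow \cite[Proposition~6]{BRSZ}.

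It defines a partition $Y_1,\dots,Y_n$ into sets of size $k$.
The $d$ units that reach the first sink of $j$ come from different colors, so the partition is admissible.
Moreover, $\ell_j(x)>\max_s\ell_s(x)-\eps$ for all $x\in Y_j$.
Let $\eps\to0$ along a sequence on which the partition is fixed and $\ell$ converges in $S$.
Then the partition follows the limit $\ell$.
Put two parts in the same group if their functions $\ell_j$ are equal.
There are at least two groups, because $\ell\in S$.
Their unions are pairwise weakly separated, and Lemma~\ref{weak}(ii) completes the proof of the statement in step~(2).
\end{proof}

\end{document}
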